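\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\calA{\mathcal{A}}
\def\calF{\mathcal{F}}
\def\calL{\mathcal{L}}
\def\calS{\mathcal{S}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{Full-rank preservers on matrix spaces\\ of quadratic codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
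\maketitle

\begin{abstract}
Let $\K$ be an arbitrary field and $\calS$ be a linear subspace of $\Mat_n(\K)$ with codimension $c$.
Dieudonn\'e's theorem on the linear preservers of non-singularity is known to extend to $\calS$ when $c\leq n-2$, with one exception, and to fail in general beyond that bound.

We prove that it survives, up to an error of small rank, as far as codimension $\eps n^2$. If a linear embedding of $\calS$ into $\Mat_n(\K)$ sends non-singular matrices to non-singular matrices, then on those matrices it agrees with a single map $M\mapsto PMQ$ or $M\mapsto PM^TQ$ up to an error of rank at most $(2+\theta)c/n$. Here $\theta>0$ is arbitrary and $\eps$ depends only on $\theta$. The constant $2$ is optimal, and there is a similar theorem for rectangular matrices.

For $n>p\geq3$, we also find the greatest codimension up to which all the linear embeddings that preserve full rank in both directions, on subspaces of $\Mat_{n,p}(\K)$, have the form $M\mapsto PMQ$. This answers a problem of de Seguins Pazzis.
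\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main definitions and goals}

We work over an arbitrary field $\K$, with integers $n\geq p\geq1$. The codimension of a space of $n\times p$ matrices is taken in $\Mat_{n,p}(\K)$.

\begin{Def}
Let $\calS$ be a linear subspace of $\Mat_{n,p}(\K)$. A linear map $f:\calS\to\Mat_{n,p}(\K)$ is a \textbf{full-rank preserver} when $\rk M=p$ implies $\rk f(M)=p$. It is a \textbf{strong} one when the converse implication also holds.

The \textbf{standard maps} are the \emph{direct} maps $M\mapsto PMQ$, with $P\in\GL_n(\K)$ and $Q\in\GL_p(\K)$, and the \emph{transposed} maps $M\mapsto PM^TQ$, with $P,Q\in\Mat_{n,p}(\K)$ of rank $p$. For $n=p$, they are called the \textbf{Frobenius automorphisms}.
\end{Def}

Dieudonn\'e \cite{Dieudonne} proved that every bijective full-rank preserver on $\Mat_n(\K)$ is a Frobenius automorphism. Rank preservers on full matrix spaces are by now well understood (see \cite{Huang} for recent results over all fields). Much less is known when the source is a subspace with no special structure. The closest earlier result is the following one.

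\begin{theo}[de Seguins Pazzis \cite{dSPpres}]\label{oldtheo}
Let $\calS$ be a linear subspace of $\Mat_n(\K)$ with $\codim\calS\leq n-2$, and assume that $(n,\codim\calS,\#\K)\neq(3,1,2)$. Then, every injective strong full-rank preserver on $\calS$ extends to a Frobenius automorphism.
\end{theo}

The bound $n-2$ is optimal. Moreover, one cannot expect a list of all the preservers in large codimension. Indeed, take any subspace $\calA$ of $\Mat_k(\K)$, and consider the block upper-triangular matrices whose first diagonal block lies in $\calA$. They form a space of codimension at most $kn$, to which every preserver on $\calA$ extends. One may also alter the upper-right block at will.

These constructions affect only $k$ rows. Our main theorem says that, up to a constant factor, nothing worse can happen.

\begin{theo}[Stability Theorem]\label{maintheo}
For every $\theta>0$, there is $\eps>0$ such that the following holds over every field. Let $n\geq p$ and $1\leq c\leq\eps p^2$. Let $\calS$ be a linear subspace of $\Mat_{n,p}(\K)$ and $f$ be a full-rank preserver on $\calS$, with
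$$\codim\calS\leq c\quad\text{and}\quad\codim f(\calS)\leq c.$$
Then, there is a standard map $\varphi$ such that
$$\rk\bigl(f(M)-\varphi(M)\bigr)\leq(2+\theta)\,\frac{c}{p}\qquad\text{for every $M\in\calS$ with rank $p$.}$$
If $n-p>(2+\theta)c/p$, then $\varphi$ can be taken direct.
\end{theo}

When $f$ is injective, the assumption on $f(\calS)$ follows from the one on $\calS$. Note that full rank is only assumed to be preserved in one direction, and that nothing is required of $\calS$ besides its dimension. If we give up the optimal constant, even that requirement disappears.

\begin{cor}\label{squarecor}
There is an absolute constant $\kappa$ with the following property. Let $\calS$ be a linear subspace of $\Mat_n(\K)$ with codimension $c\geq1$, and $f$ be a full-rank preserver on $\calS$ that is injective or strong. Then, there is a Frobenius automorphism $\varphi$ such that $\rk(f(M)-\varphi(M))\leq\kappa c/n$ for every non-singular $M\in\calS$.

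If in addition $\#\K>n$ and $\calS$ contains a non-singular matrix, then, in suitable bases, all the values of $f-\varphi$ are supported in a fixed union of at most $2\kappa c/n$ rows and at most $2\kappa c/n$ columns.
\end{cor}

This applies in particular to every linear map on $\calS$ that preserves the determinant. We have not tried to optimize $\eps$ or $\kappa$.

Our second theorem is an exact one. The classification of range-compatible homomorphisms in \cite{dSPRC} was motivated by the problem of finding the optimal analogue of Theorem \ref{oldtheo} for non-square matrices. We solve that problem when $p\geq3$. As in \cite{dSPRC}, put $d_p(\K):=2p-3$ if $\#\K>2$, and $d_p(\F_2):=2p-4$.

\begin{theo}\label{exacttheo}
Let $n>p\geq3$, and $\calS$ be a linear subspace of $\Mat_{n,p}(\K)$ with
$$\codim\calS\leq\min\bigl(n-2,\,d_p(\K)\bigr).$$
Then, every injective strong full-rank preserver on $\calS$ is the restriction of a direct standard map. This upper bound is optimal for all such $n$, $p$ and $\K$.
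\end{theo}

\subsection{Optimality of the Stability Theorem}

\paragraph{The constant $2$.}
Let $n\geq3k\geq3$, and consider
$$f:\begin{bmatrix}A&L\\0&B\end{bmatrix}\longmapsto\begin{bmatrix}B&L^T\\0&A\end{bmatrix},\qquad A\in\Mat_k(\K),\ B\in\Mat_{n-k}(\K),\ L\in\Mat_{k,n-k}(\K).$$
This map is injective and preserves the determinant, and its domain $\calS$ has codimension $c=k(n-k)$. Let $\varphi$ be a Frobenius automorphism. We shall find $N\in\calS$ such that $f(N)$ and $\varphi(N)$ have rank $k$, independent column spaces and independent row spaces. Their difference then has rank $2k$.

If $\varphi$ is direct, take $A=0$, $B=0$ and $\rk L=k$: the row space of $L$ only has to meet two given subspaces of $\K^{n-k}$, of dimension at most $k$, trivially. If $\varphi$ is transposed, take $A=0$, $L=0$ and $\rk B=k$: once the row space of $B$ is fixed, its column space is subject to two conditions of the same kind. As $n-k\geq2k$, these conditions can be met.

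If $\K$ is infinite, Zariski density now gives a non-singular $M\in\calS$ with $\rk(f(M)-\varphi(M))\geq2k>2c/n$. Over any field, $N$ is a difference of two non-singular matrices of $\calS$, which gives the lower bound $k$.

\paragraph{The denominator $p$.}
Let $p\geq2k$ and $n\geq p+k$. Let $\calS$ consist of the matrices whose first $2k$ rows have the form $\left[\begin{smallmatrix}aI_k&bI_k&0\\0&aI_k&0\end{smallmatrix}\right]$, so that $\codim\calS<2kp$. Let $f$ add $\begin{bmatrix}0&bI_k&0\end{bmatrix}$ to the last $k$ rows. This map preserves kernels; it is built from copies of an example in \cite{dSPRC}. Take the matrices $M_0=\left[\begin{smallmatrix}I_p\\0\end{smallmatrix}\right]$ and $M_1$, the latter being obtained from $M_0$ by setting $b=1$. Their images under a standard map have the same range, whereas the ranges of $f(M_0)$ and $f(M_1)$ span a space of dimension $p+k$. Thus the error has rank at least $k/2$, however large $n$ is.

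\paragraph{The restriction to matrices of full rank.}
Over $\F_2$, let $\calS$ consist of the $n\times n$ matrices whose first two columns vanish off the diagonal. The map $M\mapsto M+(m_{1,1}+m_{2,2})(0_2\oplus I_{n-2})$ is an injective strong preserver on $\calS$. It takes a rank $1$ matrix to one of rank $n-1$, although $\codim\calS=2n-2$.

\subsection{Additional definitions and notation}

Let $U$ and $V$ have dimensions $p\leq n$. We identify the dual of $\calL(U,V)$ with $U\otimes V^*$ through $\langle x\otimes y,M\rangle:=y(Mx)$. A tensor is also viewed as a linear map from $V$ to $U$, so it has a rank and an image. The \textbf{orthogonal} of an affine subspace of $\calL(U,V)$ means the orthogonal of its translation vector space.

\begin{Def}
Given subspaces $X\subset U$ and $Y\subset V^*$, we call
$$C(X,Y):=X\otimes V^*+U\otimes Y$$
a \textbf{cross}. Its \textbf{size} is $s(C):=\dim X+\dim Y$ (the pair $(X,Y)$ is part of the data).
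\end{Def}

Thus, a cross is spanned by the entries of some columns and some rows. With $a:=\dim X$ and $b:=\dim Y$, it has dimension $na+pb-ab$. We have $C^\bot=\calL(U/X,Y^\bot)$, and the dual of this space is $(U\otimes V^*)/C=(U/X)\otimes(V^*/Y)$.

\begin{Def}
An affine subspace of $\calL(U,V)$, with orthogonal $T$, is \textbf{$\eta$-regular} when $\dim\bigl(T\cap C(X,Y)\bigr)\leq(1-\eta)(n\dim X+p\dim Y)$ for all $X$ and $Y$.
\end{Def}

In all the proofs, $\eps$ is assumed small enough in terms of $\eta$. We shall tacitly use the fact that $1\leq c\leq\eps p^2$ forces $p$ to be large.

\subsection{Strategy of proof, and structure of the article}

As in \cite{Dieudonne,dSPpres}, we pull back the spaces of matrices that vanish at a given vector. In codimension $n-2$, the resulting singular spaces are described by the Atkinson--Lloyd theorem \cite{AtkLloyd,dSPclass}. That theorem is of no help in quadratic codimension, where $\calS$ may in addition contain no matrix of rank $1$. We therefore proceed differently.

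In Section \ref{techniques}, we show that the low-rank tensors of a small subspace lie in few crosses. It follows that an affine space whose equations are not concentrated on a few rows or columns contains a matrix of full rank. The branching argument is in the spirit of Kleitman and Winston \cite{KW}, and it rests on the comparison between slice rank and analytic rank \cite{AKZ,CM,Lampert}. We argue over finite fields, and reach the other ones by a classical specialization (see \cite{Wigderson} for other uses of this device on matrix spaces).

In Section \ref{regularsection}, we deduce an exact theorem for preservers between regular spaces. In Section \ref{mainproof}, an extremal choice of Harder--Narasimhan type provides a small cross in the source and one in the target. Once their entries are frozen, the Schur complements range over regular spaces. Each frozen value thus yields a standard map, and we glue these maps together.

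Section \ref{exactsection}, which is independent of the previous three, contains the proof of Theorem \ref{exacttheo}.

\section{Main techniques}\label{techniques}

\subsection{Reduction along a cross}

\begin{lemma}[Reduction Lemma]\label{reduction}
Let $C=C(X,Y)$ be a cross of size $s$, and $A\in\calL(U,V)$ be injective. Set
$$U_1:=A^{-1}(Y^\bot),\qquad U_A:=U_1/(U_1\cap X),\qquad V_A:=Y^\bot/A(U_1\cap X).$$
We regard $U_A$ as a subspace of $U/X$, and $V_A^*$ as one of $V^*/Y$. Every $M\in A+C^\bot$ induces a map $M_A\in\calL(U_A,V_A)$, and:
\begin{enumerate}[(a)]
\item $M$ is injective if and only if $M_A$ is injective.
\item $\dim U_A\geq p-s$, $\dim V_A\geq n-s$ and $\dim U_A\leq\dim V_A$.
\item If an affine subspace $\calA$ of $A+C^\bot$ has orthogonal $T$ in $(U/X)\otimes(V^*/Y)$, then $\{M_A\mid M\in\calA\}$ is an affine space with orthogonal $T\cap(U_A\otimes V_A^*)$.
\end{enumerate}
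\end{lemma}

\begin{proof}
Such an $M$ satisfies $M^{-1}(Y^\bot)=U_1$ and agrees with $A$ on $X$. Hence $M_A$ is defined, $\Ker M\subset U_1$, and $\Ker M_A\simeq\Ker M$. Point (b) follows from the definitions and the injectivity of $A_A$. The linear part of $M\mapsto M_A$ is the natural map $\calL(U/X,Y^\bot)\to\calL(U_A,V_A)$, which gives (c).
\end{proof}

\subsection{The Covering Lemma}

The \emph{slice rank} of a trilinear form $\tau$ is the least number of terms in an expression of $\tau$ as a sum of products of a linear form in one variable with a bilinear form in the other two. Over $\F_q$, its \emph{analytic rank} is $-\log_q$ of the proportion of pairs $(u,v)$ such that $\tau(u,v,\cdot)=0$. A linear bound between the two is due to Adiprasito, Kazhdan and Ziegler \cite{AKZ} and to Cohen and Moshkovitz \cite{CM}. We use the following version.

\begin{theo}[Lampert {\cite[Theorem 1.2]{Lampert}}]\label{slice}
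Over any finite field $\F_q$, a trilinear form with analytic rank $a$ has slice rank at most $5a+4\log_q(a+1)+29$.
\end{theo}

\begin{lemma}[Covering Lemma]\label{covering}
Let $\K=\F_q$, let $m,r$ be positive integers, and let $T$ be a subspace of $U\otimes V^*$ with $\dim T\leq m^2$. Then, the rank $r$ tensors of $T$ are covered by at most $q^{110rm}$ crosses of size $r$.
\end{lemma}

\begin{proof}
Every rank $r$ tensor lies in a cross of size $r$. This settles the case $r>m$, because then $\#T\leq q^{rm}$. Assume that $r\leq m$.

For a subspace $W\subset T$ and $\xi\in U^*$, set $W_\xi:=\{t\in W:\xi\circ t=0\}$ and $h(\xi):=\dim W-\dim W_\xi$. Call $W$ \emph{terminal} when the proportion of the forms $\xi$ with $h(\xi)<m$ is at least $q^{-r-1}$.

\smallskip\noindent\textbf{Step 1.} Assume that $W$ is not terminal. By the union bound applied to a random linear map, there is a linear map $\pi:\K^{r+1}\to U^*$ such that $h(\pi(z))\geq m$ for all $z\neq0$. A tensor of rank $r$ is annihilated by $\pi(z)$ for some $z\neq0$. Thus, the rank $r$ tensors of $W$ lie in at most $q^{r+1}$ subspaces of dimension at most $\dim W-m$. Starting from $T$, this branching stops after at most $m$ rounds. Therefore, the rank $r$ tensors of $T$ lie in at most $q^{2rm}$ terminal subspaces.

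\smallskip\noindent\textbf{Step 2.} Let $W$ be terminal. The proportion of the pairs $(t,\xi)\in W\times U^*$ with $\xi\circ t=0$ is the average of $q^{-h(\xi)}$, so it is at least $q^{-r-m}$. Hence $(t,\xi,v)\mapsto\xi(t(v))$ has analytic rank at most $2m$, and slice rank at most $50m$. Consequently, a subspace of codimension at most $50m$ in $W$ is included in a cross $C(X,Y)$ of size at most $50m$.

The image of $W$ in $(U/X)\otimes(V^*/Y)$ has at most $q^{50m}$ elements. If $t\in W$ has rank $r$, then $t\in C(X_1,Y)$, where $X_1/X$ is the image of the class of $t$. Thus, the rank $r$ tensors of $W$ lie in at most $q^{50m}$ crosses of size at most $51m$.

\smallskip\noindent\textbf{Step 3.} Let $t\in C(X_1,Y)$ have rank $r$, and set $X_2:=t(Y^\bot)\subset X_1$. Modulo $X_2$, the map $t$ has rank $r-\dim X_2$ and vanishes on $Y^\bot$. Hence $t\in C(X_2,Y_2)$ for some $Y_2\subset Y$ with $\dim X_2+\dim Y_2=r$. For a given $(X_1,Y)$, there are at most $(r+1)q^{51rm}$ such pairs $(X_2,Y_2)$.

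Multiplying the three bounds gives the result.
\end{proof}

\subsection{Generic bases}

\begin{lemma}[Generic Bases Lemma]\label{generic}
For every $\eta\in(0,1/2)$, there is $\eps>0$ such that the following holds over every field. Let $T\subset U\otimes V^*$ be a subspace, with $\dim T\leq c$ and $c\geq1$.
\begin{enumerate}[(a)]
\item Assume that $c\leq\eps n^2$ and that, for all $X$ and $Y$,
$$\dim T\cap(X\otimes V^*)\leq(1-\eta)n\dim X,\qquad\dim T\cap(U\otimes Y)\leq(1-\eta)n\dim Y.$$
Then, every affine space with orthogonal $T$ contains an injective map.
\item Assume that $c\leq\eps p^2$ and that $\dim T\cap(U\otimes Y)\leq(1-\eta)p\dim Y$ for all $Y$. Consider the pairs $(x_1,x_2)\in U^2$ that span a plane $\Pi$ with $T\cap(\Pi\otimes V^*)=\{0\}$. They make up at least $9/10$ of $U^2$ if $\K$ is finite, and a non-empty Zariski-open set if $\K$ is infinite.
\end{enumerate}
\end{lemma}

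\begin{proof}
For (a), we look for bases $(x_j)$ of $U$ and $(y_i)$ of $V^*$ such that $T$ meets
$$\Delta:=\operatorname{span}\{x_j\otimes y_i\mid j\leq i\leq p\}$$
trivially. The corresponding entries $y_i(Mx_j)$ can then be prescribed freely within the affine space, which therefore contains a matrix with a unitriangular $p\times p$ block.

\smallskip\noindent\textbf{Point (a) over $\F_q$.} Set $m:=\lceil\sqrt c\,\rceil$, and choose the bases uniformly at random. There are at least $\frac14q^{r(n+p-r)}$ tensors of rank $r$. At most $\binom prq^{rp-r(r-1)/2}$ of them lie in $\Delta$. To see this, build a lower-triangular matrix row by row, and fix the rows $i_1<\dots<i_r$ at which the rank increases: the number of choices is at most $q$ to the power $\sum_l\bigl(i_l+(p-i_l)-(r-l)\bigr)$. Hence a given tensor of rank $r$ falls into $\Delta$ with probability at most
$$4n^rq^{-rn+r(r+1)/2}.$$

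Let $C=C(X,Y)$, with $a=\dim X$ and $b=\dim Y$. Then $\dim(T\cap C)$ is at most $(1-\eta)na+nb$, and at most $na+(1-\eta)nb$. So it is at most $(1-\eta/2)n\,s(C)$. By the Covering Lemma, the number of rank $r$ tensors in $T$ is at most $q^{110rm+(1-\eta/2)rn}$. We use this bound for $r\leq\eta n/4$, and the bound $q^c\leq q^{4\eps rn/\eta}$ for the other values of $r$. In both cases, the expected number of rank $r$ tensors in $T\cap\Delta$ is at most $4(nq^{-\eta n/4})^r$. The sum of these numbers over $r\geq1$ is less than $1$.

\smallskip\noindent\textbf{Point (b) over $\F_q$.} A non-zero tensor of $T\cap(\Pi\otimes V^*)$ has rank $1$ or $2$, so we apply the Covering Lemma with $r=1$ and $r=2$. If $t\in C(X,Y)$ has rank $\dim X+\dim Y$, then $X\subset\im t$. If $X=\{0\}$, then the cross contains at most $q^{(1-\eta)pr}$ tensors of $T$. We thus obtain a set $B\subset U$, with $0\in B$ and $\#B\leq2q^{220m+(1-\eta)p}$, and a list of at most $q^{220m+2(1-\eta)p}$ planes, with the following property. If the pair $(x_1,x_2)$ fails, then either a non-trivial linear combination of $x_1,x_2$ lies in $B$, or both vectors lie in a listed plane. The probability of failure is therefore at most
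$$2q^{220m+2-\eta p}+q^{220m+4-2\eta p}<1/10.$$

\smallskip\noindent\textbf{Infinite fields.} We first check that the assumptions persist over an extension $\mathbb L$ of finite degree $d$, and hence over the algebraic closure. A basis of $\mathbb L$ identifies $U_{\mathbb L}$ with $U^d$, and $T_{\mathbb L}$ with $T^d$. Filter an $\mathbb L$-subspace $X$ of $U^d$ by the position of the first non-zero component. Its graded pieces $X_i\subset U$ satisfy $\sum_i\dim X_i=d\dim_{\mathbb L}X$, and the graded pieces of $T^d\cap(X\otimes_\K V^*)$ are included in the spaces $T\cap(X_i\otimes V^*)$. Summing the inequalities for the $X_i$ gives the one for $X$. The subspaces $Y$ are handled likewise.

Let $\Lambda\subset\K$ be the ring generated by the coordinates of a basis of $T$. Consider the primes of $\Lambda$ modulo which this basis stays independent and the assumptions hold over the algebraic closure of the residue field. By Chevalley's theorem they form a constructible set. It contains the generic point, and hence it contains a maximal ideal. The residue field of this ideal is finite.

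The conditions we seek, on the bases in (a) and on the pair in (b), say that one of finitely many polynomials with coefficients in $\Lambda$ does not vanish. By the finite case, one of these polynomials is non-zero modulo our maximal ideal. It is thus non-zero, and we conclude because $\K$ is infinite.
\end{proof}

\section{Preservers between regular spaces}\label{regularsection}

\begin{prop}\label{rigidity}
Let $\eta\in(0,1/20]$ and $\delta:=\eta/100$. There is $\eps>0$ with the following property. Let $U,V,U',V'$ have dimensions $p\leq n$ and $p'\leq n'$. Let $E$ be a finite-dimensional affine space, and $\rho:E\to\calL(U,V)$ and $\rho':E\to\calL(U',V')$ be affine maps. Assume that:
\begin{enumerate}[(A)]
\item The ratios $n/n'$, $n'/n$, $p/p'$ and $p'/p$ are at most $1+\delta$.
\item $\rho(E)$ and $\rho'(E)$ are $\eta$-regular, with codimension at most $c$, where $1\leq c\leq\eps p^2$.
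\item $\rho'(e)$ is injective whenever $\rho(e)$ is injective.
\end{enumerate}
Then, one of the following holds:
\begin{enumerate}[(i)]
\item There are injective linear maps $Q:U'\to U$ and $R:V^*\to V'^*$ such that $\langle Qx'\otimes y,\rho(e)\rangle=\langle x'\otimes Ry,\rho'(e)\rangle$ for all $x',y,e$.
\item One has $n=p$, and there are injective linear maps $Q:U'\to V^*$ and $R:U\to V'^*$ such that $\langle u\otimes Qx',\rho(e)\rangle=\langle x'\otimes Ru,\rho'(e)\rangle$ for all $x',u,e$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{Good planes}

Let $T$ and $T'$ be the orthogonals of $\rho(E)$ and $\rho'(E)$. For $t\in U\otimes V^*$, let $\beta(t)$ be the affine function $e\mapsto\langle t,\rho(e)\rangle$, and let $\beta_0(t)$ be its linear part. Thus $\Ker\beta_0=T$. Define $\beta'$ and $\beta'_0$ similarly from $\rho'$.

Choose a cross $C_0=C(X_0,Y_0)$ that maximizes $\dim(T\cap C)-\delta n\,s(C)$. Comparison with the zero cross shows that its size $s_0$ satisfies $s_0\leq c/(\delta n)\leq\delta n$. We use bars for images in $(U/X_0)\otimes(V^*/Y_0)$. Comparison with $C+C_0$ gives
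\begin{equation}\label{thin}
\dim(\overline T\cap\overline C)\leq\delta n\,s(\overline C)\qquad\text{for every cross $C$.}
\end{equation}

The space $F:=\beta_0(C_0)$ has dimension at most $c/\delta$, so $T'':=(\beta'_0)^{-1}(F)$ has dimension at most $2c/\delta$. Choose $Z\subset U'$ that maximizes $\dim T''\cap(Z\otimes V'^*)-\delta n\dim Z$. Then $\dim Z\leq2c/(\delta^2n)\leq p'/2$. If $X'\cap Z=\{0\}$, comparison with $X'\oplus Z$ gives
\begin{equation}\label{avoid}
\dim\bigl(F\cap\beta'_0(X'\otimes V'^*)\bigr)\leq\delta n\dim X'.
\end{equation}

Call a plane $\Pi\subset U'$ \textbf{good} when $\Pi\cap Z=\{0\}$ and $\beta'_0$ is injective on $\Pi\otimes V'^*$. By Lemma \ref{generic}(b), the pairs that span a good plane make up more than half of all pairs if $\K$ is finite, and a non-empty Zariski-open set otherwise. In either case, we can fix $x'_1\in U'$ such that the vectors that span a good plane together with $x'_1$ generate $U'$.

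\subsection{Pulling back a kernel}

\begin{claim}\label{pullback}
For every non-zero vector $x'$ of a good plane, there is a cross $C_{x'}$ of size $1$ such that $\beta(C_{x'})\subset\beta'(x'\otimes V'^*)$. It has the form $x\otimes V^*$, unless $n=p$.
\end{claim}

\begin{proof}
As $\beta'_0$ is injective on $x'\otimes V'^*$, the affine space $E_{x'}:=\{e:\rho'(e)x'=0\}$ is non-empty. The affine functions that vanish on it are those of $\beta'(x'\otimes V'^*)$. By (C), the space $\calA:=\rho(E_{x'})$ contains no injective map. Its orthogonal is
$$T_1:=\beta_0^{-1}\bigl(\beta'_0(x'\otimes V'^*)\bigr),$$
so that $T\subset T_1$ and $\dim(T_1/T)\leq n'$. We first prove that
\begin{equation}\label{nobigcross}
\dim(T_1\cap C)<(1-\eta/3)\,n\,s(C)\qquad\text{whenever $s(C)\geq2$.}
\end{equation}

Write $C=C(X,Y)$ and $s:=s(C)$. Let $s_1$ be the size of $C_1:=C(X\cap X_0,Y\cap Y_0)$, and $s_2:=s-s_1=s(\overline C)$. In adapted bases one sees that $C_1$ has codimension at most $s_0s_2$ in $C\cap C_0$. Regularity and \eqref{avoid} then give
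$$\dim(T_1\cap C\cap C_0)\leq\dim(T\cap C\cap C_0)+\delta n\leq(1-\eta)ns_1+\delta ns_2+\delta n.$$
If $s_2=0$, then $C\subset C_0$ and \eqref{nobigcross} follows. Otherwise, we add $\dim(\overline{T_1}\cap\overline C)$, which is at most $\delta ns_2+n'$ by \eqref{thin}. This yields
$$\dim(T_1\cap C)\leq n\bigl((1-\eta)s_1+2\delta s_2+1+2\delta\bigr)\leq n\bigl((1-\eta)s+\eta+4\delta\bigr),$$
and \eqref{nobigcross} follows from $s\geq2$.

Now let $C$ maximize $\dim(T_1\cap C)-(1-\eta/3)n\,s(C)$. By \eqref{nobigcross}, it has size at most $1$. Suppose that, for some $M\in\calA$, the coset $M+C^\bot$ contains an injective map $A$. We apply the Reduction Lemma to $\calA\cap(A+C^\bot)$, whose orthogonal is $(T_1+C)/C$. By maximality, this orthogonal meets every cross $D$ of the quotient in dimension at most $(1-\eta/3)n\,s(D)$. Since $\dim V_A\geq n-1$ and $\dim T_1\leq c+n'$, Lemma \ref{generic}(a) applies to the reduced space, with $\eta/4$ in place of $\eta$. Thus $\calA$ contains an injective map, which is false.

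Hence no coset $M+C^\bot$ with $M\in\calA$ contains an injective map. This rules out $C=\{0\}$. If $C=x\otimes V^*$, it forces $Mx=0$ for all $M\in\calA$. If $C=U\otimes y$, it forces $n=p$ and $y\circ M=0$ for all $M\in\calA$. In both cases the functions of $\beta(C)$ vanish on $E_{x'}$.
\end{proof}

We fix one such cross for each $x'$.

\subsection{Linearization}

If $C_{x'_1}$ has the form $U\otimes y$, then $n=p$, and we replace $\rho(e)$ with its transpose. This exchanges $U$ and $V^*$, keeps the assumptions, and exchanges conclusions (i) and (ii). So we may assume that $C_{x'_1}=x_1\otimes V^*$. There is then a unique linear map $R:V^*\to V'^*$ such that
$$\beta(x_1\otimes y)=\beta'(x'_1\otimes Ry)\qquad\text{for all $y\in V^*$.}$$

\begin{claim}\label{linearize}
Let $x'_2$ span a good plane $\Pi$ with $x'_1$. Then $x_1\notin X_0$, and there is $x_2\in U$ such that $\beta(x_2\otimes y)=\beta'(x'_2\otimes Ry)$ for all $y\in V^*$.
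\end{claim}

\begin{proof}
Set $x'_3:=x'_1+x'_2$, and let $C=C(X,Y)$ be the sum of the three crosses $C_{x'_i}$. We have $\beta(C)\subset\beta'(\Pi\otimes V'^*)$, and $Y=\{0\}$ unless $n=p$.

If $X\cap X_0$ contained a vector $z\neq0$, then $\beta_0(z\otimes V^*)$ would lie in $F\cap\beta'_0(\Pi\otimes V'^*)$. The first space has dimension at least $\eta n$ by regularity, and the second at most $2\delta n$ by \eqref{avoid}. Thus $X\cap X_0=\{0\}$, and likewise $Y\cap Y_0=\{0\}$.

If $C$ had size $3$, then \eqref{thin} would give
$$2n'\geq\dim\beta_0(C)\geq\dim\overline C-\dim(\overline T\cap\overline C)\geq3(n-s_0)-2-3\delta n,$$
contradicting (A). Hence $s(C)\leq2$. On the other hand, the three crosses are distinct: their images under $\beta$ are non-zero, and they lie in the spaces $\beta'(x'_i\otimes V'^*)$, any two of which meet trivially. It follows that $C_{x'_i}=x_i\otimes V^*$ for three pairwise independent vectors $x_1,x_2,x_3$ of a plane. We rescale $x_2$ and $x_3$ so that $x_3=x_1+x_2$.

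Define $R_2$ and $R_3$ by $\beta(x_i\otimes y)=\beta'(x'_i\otimes R_iy)$. Then
$$\beta'\bigl(x'_1\otimes(R_3-R)y+x'_2\otimes(R_3-R_2)y\bigr)=0\qquad\text{for all $y$.}$$
Since $\beta'$ is injective on $\Pi\otimes V'^*$, we get $R_2=R_3=R$.
\end{proof}

Consider the vectors $x'\in U'$ for which some $x\in U$ satisfies $\beta(x\otimes y)=\beta'(x'\otimes Ry)$ for all $y$. They form a linear subspace, which equals $U'$ by Claim \ref{linearize} and the choice of $x'_1$. Regularity shows that $x$ is unique, so $x=Qx'$ for a linear map $Q$.

As $x_1\notin X_0$, inequality \eqref{thin} gives
$$\rk R\geq\dim\beta_0(x_1\otimes V^*)\geq(1-2\delta)n>(1-\eta)n'.$$
If $Qx'=0$, then $x'\otimes\im R\subset T'$, whence $x'=0$ by regularity. If $Ry=0$, then $(\im Q)\otimes y\subset T$, whence $y=0$ because $p'>(1-\eta)p$. This completes the proof of Proposition \ref{rigidity}.

\section{Proof of the Stability Theorem}\label{mainproof}

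Let $\calS$ and $f$ be as in Theorem \ref{maintheo}, with $U=\K^p$ and $V=\K^n$. We may assume that $\calS$ contains an injective map. Set
$$\eta:=\min(1/20,\theta/15)\qquad\text{and}\qquad k:=c/p\leq\eps p.$$
A subspace is called \textbf{large} when its codimension is $O(k)$. The implied constants will depend only on $\eta$.

\subsection{Regularization}\label{regularization}

Given crosses $C$ and $C'$, let $F(C,C')\subset\calS^*$ be spanned by the forms $M\mapsto\langle t,M\rangle$ with $t\in C$, and $M\mapsto\langle t,f(M)\rangle$ with $t\in C'$. Choose $C=C(X,Y)$ and $C'=C(X',Y')$ so as to minimize
$$\dim F(C,C')-2\eta\,(\dim C+\dim C').$$
The minimum is at most $0$. Moreover, $\dim F(C,C')\geq\max(\dim C,\dim C')-c$. Therefore
$$\dim C+\dim C'\leq\frac{2c}{1-4\eta}\leq(2+12\eta)c\qquad\text{and}\qquad\dim F(C,C')\leq c.$$
In particular $\dim X\leq3c/n\leq3\eps p$, so that $\dim C\geq(1-3\eps)p\,s(C)$. The same holds for $C'$. The sizes $s$ and $s'$ of the two crosses thus satisfy
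\begin{equation}\label{sizes}
s+s'\leq(2+13\eta)k\leq3k.
\end{equation}

Let $\calS_0\subset\calS$ be the annihilator of $F(C,C')$. Then $\calS_0\subset C^\bot$ and $f(\calS_0)\subset C'^\bot$. Set
$$G:=U/X,\qquad H:=V^*/Y,\qquad G':=U/X',\qquad H':=V^*/Y'.$$
Evaluation at $N$ and at $f(N)$, for $N\in\calS_0$, defines linear maps
$$\gamma:G\otimes H\to\calS_0^*\qquad\text{and}\qquad\gamma':G'\otimes H'\to\calS_0^*.$$
Their kernels $T$ and $T'$ are the orthogonals of $\calS_0$ and $f(\calS_0)$, and have dimension at most $2c$.

Let $D$ be a cross of $G\otimes H$. Replacing $C$ with the preimage of $D$ increases $\dim C$ by $\dim D$, and increases $\dim F(C,C')$ by $\dim\gamma(D)$. By minimality,
\begin{equation}\label{regular}
\dim(T\cap D)\leq(1-2\eta)\dim D,
\end{equation}
and the same holds for $T'$. In particular:
\begin{itemize}
\item[(R)] Neither $T$ nor $T'$ includes a tensor product of two non-zero subspaces one of which is large.
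\end{itemize}

Let $A\in\calS$ be injective. We apply the Reduction Lemma to $(C,A)$ and to $(C',f(A))$. This gives two affine maps on $E:=A+\calS_0$, namely $\rho(M):=M_A$ and $\rho'(M):=f(M)_{f(A)}$. Their formats differ from $(n,p)$ by at most $3k$. Their images have codimension at most $2c$, and are $\eta$-regular by \eqref{regular}. Assumption (C) holds because $f$ is a full-rank preserver. Thus, Proposition \ref{rigidity} provides a pair $(Q_A,R_A)$. Taking linear parts in its conclusion, we see that this pair is a match in the following sense.

\begin{Def}
A \textbf{match} is a pair $(Q,R)$ of injective linear maps, each defined on a subspace of codimension at most $3k$, of one of two types:
\begin{itemize}
\item \emph{direct}: $Q$ goes from $G'$ to $G$, $R$ goes from $H$ to $H'$, and $\gamma(Qx\otimes y)=\gamma'(x\otimes Ry)$;
\item \emph{transposed}: $n-p\leq3k$, $Q$ goes from $G'$ to $H$, $R$ goes from $G$ to $H'$, and $\gamma(u\otimes Qx)=\gamma'(x\otimes Ru)$.
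\end{itemize}
\end{Def}

In both types, the images of $Q$ and $R$ are large.

\subsection{Gluing the matches}

\begin{lemma}[Gluing Lemma]\label{gluing}
Fix a match $(Q_0,R_0)$.
\begin{enumerate}[(a)]
\item All the matches have the same type.
\item Every match can be \emph{normalized}, that is, multiplied by a non-zero scalar so that $Q=Q_0$ and $R=R_0$ on large subspaces.
\item Given at most $3/\eta+2$ normalized matches $(Q_i,R_i)$, the maps $Q_i$ have a common injective linear extension to the sum of their domains, and so do the maps $R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(Q_1,R_1)$ be direct and $(Q_2,R_2)$ be transposed. The map $P:=R_1^{-1}R_2$ is defined on a large subspace of $G$. For $u\in\dom P$ and $x\in\dom Q_1\cap\dom Q_2$, we have
$$u\otimes Q_2x-Q_1x\otimes Pu\in T.$$
Let $x$ range over a subspace $Z$, and $u$ over a subspace that meets $Q_1Z$ trivially, both of dimension $\lfloor p/3\rfloor$. These tensors span a space of dimension $\lfloor p/3\rfloor^2>2c$, which is absurd.

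For the other two points, we may assume that the matches are direct, after exchanging the factors of $G\otimes H$ if necessary.

(b) The map $P:=R_0^{-1}R$ is defined on a large subspace $H_1$ of $H$. For $x\in G_1:=\dom Q\cap\dom Q_0$ and $y\in H_1$, we have
\begin{equation}\label{compare}
Qx\otimes y-Q_0x\otimes Py\in T.
\end{equation}
Let $Z\subset G_1$ be maximal such that $QZ\cap Q_0Z=\{0\}$. Then \eqref{compare} embeds $Z\otimes H_1$ into $T$, so that $\dim Z=O(k)$. Set $W:=QZ+Q_0Z$, and let $G_2$ be a complement of $G_1\cap Q_0^{-1}(W)$ in $G_1$.

By the maximality of $Z$, we have $Qx\in W+\K Q_0x$ for all $x\in G_2$. As $Q_0$ is injective modulo $W$ on $G_2$, there is a single scalar $\alpha$ such that $(Q-\alpha Q_0)G_2\subset W$. Hence $Q=\alpha Q_0$ on a large subspace, and $\alpha\neq0$. For $x$ in that subspace, \eqref{compare} reads $Q_0x\otimes(\alpha y-Py)\in T$. By (R), it follows that $Py=\alpha y$. Thus $R=\alpha R_0$ on $H_1$, and it remains to divide by $\alpha$.

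(c) All the maps $R_i$ agree with $R_0$ on a common large subspace $H_2$. For $x_i\in\dom Q_i$ and $y\in H_2$, we get
$$\gamma\Bigl(\sum_iQ_ix_i\otimes y\Bigr)=\gamma'\Bigl(\sum_ix_i\otimes R_0y\Bigr).$$
Applying (R) to both $T$ and $T'$ shows that $\sum_ix_i=0$ if and only if $\sum_iQ_ix_i=0$. This is the statement for the $Q_i$. For the $R_i$, argue in the same way with a large subspace on which all the $Q_i$ agree with $Q_0$.
\end{proof}

\subsection{Completing the proof}

Fix an injective $A_0\in\calS$, and normalize all the pairs $(Q_A,R_A)$ with respect to $(Q_{A_0},R_{A_0})$. They still satisfy the conclusion of Proposition \ref{rigidity}. For a finite family $\calF$ of injective elements of $\calS$, set
$$D_Q:=\sum_{A\in\calF}\dom Q_A\qquad\text{and}\qquad D_R:=\sum_{A\in\calF}\dom R_A.$$
Start from $\calF=\{A_0\}$, for which the codimensions of $D_Q$ and $D_R$ add up to at most $3k$. As long as adding some $A$ to $\calF$ increases $\dim D_Q$ or $\dim D_R$ by more than $\eta k$, add it. The process stops after at most $3/\eta$ steps.

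The Gluing Lemma gives injective maps $Q$ on $D_Q$ and $R$ on $D_R$. Let $A\in\calS$ be any injective map. Applying the lemma to $\calF\cup\{A\}$, we find that $Q=Q_A$ on $D_Q\cap\dom Q_A$. This subspace has codimension at most $\eta k$ in $\dom Q_A$. The same holds for $R$ and $R_A$.

From now on, we identify $G,G',H,H'$ with fixed complements of $X,X',Y,Y'$, respectively.

\smallskip\noindent\textbf{Case 1. The matches are direct.}
Extend $Q$ and $R$ to automorphisms of $U$ and $V^*$; these do not depend on $A$. Take
$$x\in D_Q\cap f(A)^{-1}(Y'^\bot)\qquad\text{and}\qquad y\in D_R\cap(AX)^\bot.$$
These two subspaces have codimensions at most $s'+\eta k$ in $U$ and $s+\eta k$ in $V^*$. Also, $x\in\dom Q_A$ and $y\in\dom R_A$. Conclusion (i) of Proposition \ref{rigidity}, at the point $e=A$, reads
$$y(AQx)=(Ry)\bigl(f(A)x\bigr).$$
Here the choice of representatives modulo $X$ and $Y'$ is immaterial, because $y$ vanishes on $AX$ and $f(A)x\in Y'^\bot$. Therefore
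$$\rk\bigl(f(A)-(R^T)^{-1}AQ\bigr)\leq s+s'+2\eta k.$$

\smallskip\noindent\textbf{Case 2. The matches are transposed.}
Extend $Q$ and $R$ to injective maps from $U$ to $V^*$. Since $\dim U_A=\dim V_A$, the space $A^{-1}(Y^\bot)$ has dimension $n-\dim Y$. Hence $n-p\leq s$, and $D_R\cap A^{-1}(Y^\bot)$ has codimension at most $s-(n-p)+\eta k$ in $U$. For $u$ in that subspace and $x$ as in Case 1, conclusion (ii) reads
$$(Qx)(Au)=(Ru)\bigl(f(A)x\bigr).$$
Thus $R^Tf(A)-A^TQ$ has rank at most $s+s'+2\eta k-(n-p)$. Fix a right inverse $P$ of $R^T$. As $\Ker R^T$ has dimension $n-p$, we obtain
$$\rk\bigl(f(A)-PA^TQ\bigr)\leq s+s'+2\eta k.$$

In both cases, \eqref{sizes} bounds the right-hand side by $(2+15\eta)k\leq(2+\theta)k$. Case 2 occurs only if $n-p\leq(2+\theta)k$. Theorem \ref{maintheo} is proved.

\subsection{Application to square matrices}

We now prove Corollary \ref{squarecor}. We may assume that $\calS$ contains a non-singular matrix $A$. By enlarging $\kappa$, we may also assume that $c/n^2$ is less than any given absolute constant. If $f$ is injective, the first statement follows from Theorem \ref{maintheo} with $\theta=1$.

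Assume that $f$ is strong. It suffices to prove that $\dim\Ker f\leq7c$, as we can then apply Theorem \ref{maintheo} with $8c$ in place of $c$. Perform the construction of Section \ref{regularization} for the identity map of $\calS$, and let $N\in\calS_0\cap\Ker f$. For all $M\in\calS$, the matrices $M$ and $M+N$ are both singular or both non-singular. So Proposition \ref{rigidity} applies to $M\mapsto(M+N)_A$ and $M\mapsto M_A$ on $A+\calS_0$.

It gives a match between $\gamma$ and itself. The proof of the Gluing Lemma is valid with $\gamma$ in place of $\gamma'$. Comparing with the match $(\mathrm{id}_G,\mathrm{id}_H)$, we see that, after normalization, our match consists of two inclusion maps. Hence $(M+N)_A=M_A$, which means that $N$ is in the kernel of $C^\bot\to\calL(U_A,V_A)$. That kernel has dimension at most $2sn\leq6c$. Since $\calS_0$ has codimension at most $c$ in $\calS$, the required bound follows.

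Finally, assume that $\#\K>n$. For every $M\in\calS$, some matrix $M+\lambda A$ is non-singular. Hence the maximal rank $r$ in $(f-\varphi)(\calS)$ is at most $2\kappa c/n$. We finish with Flanders's argument \cite{Flanders}. Choose bases in which this space contains $J:=I_r\oplus0$, and let $N$ be any of its elements. A minor of $N+\lambda J$ that borders the upper-left $r\times r$ block vanishes for all $\lambda\in\K$. It is a polynomial in $\lambda$ of degree at most $r$, and its coefficient of $\lambda^r$ is the corresponding entry of the lower-right block of $N$. That block is therefore zero.

\section{The optimal theorem for non-square matrices}\label{exactsection}

We prove Theorem \ref{exacttheo} by following the plan of \cite{dSPpres}, with a different treatment of the critical codimension $n-2$. Two known results are needed. The first is the case $r=p-1$ of the theorem of Atkinson, Lloyd and Beasley, as extended to all fields in \cite{dSPclass}.

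\begin{theo}[\cite{dSPclass}]\label{ALB}
Let $n>p\geq3$, and $\calA$ be a linear subspace of $\calL(U,V)$ with $\codim\calA\leq2n-2$ that contains no injective map. Then, either all the elements of $\calA$ vanish at a common non-zero vector, or $\codim\calA=2n-2$ and one of the following holds:
\begin{itemize}
\item[(I)] $\calA^\bot=X\otimes Y$, with $\dim X=2$ and $\dim Y=n-1$;
\item[(II)] $n=p+1$ and $\calA^\bot=U\otimes Y$, with $\dim Y=2$.
\end{itemize}
\end{theo}

\begin{theo}[{\cite[Section 7.3]{dSPRC}}]\label{kernels}
Let $\calS$ be a linear subspace of $\Mat_{n,p}(\K)$ with $\codim\calS\leq d_p(\K)$, and $g:\calS\to\Mat_{n,p}(\K)$ be a semi-linear map such that $\Ker g(M)=\Ker M$ for all $M$. Then $g(M)=PM$ for some $P\in\GL_n(\K)$.
\end{theo}

\subsection{Matching the kernels}

Let $\calS$ and $f$ be as in Theorem \ref{exacttheo}. Set $c:=\codim\calS$, $T:=\calS^\bot$ and $T':=f(\calS)^\bot$. For a subspace $X\subset U$, let $L_X\subset\calS^*$ be spanned by the forms $M\mapsto y(Mx)$, and $L'_X$ by the forms $M\mapsto y(f(M)x)$, with $x\in X$ and $y\in V^*$. We write $L_x$ for $L_{\K x}$. Both $L_X$ and $L'_X$ have dimension between $n\dim X-c$ and $n\dim X$. As $c<n$:
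\begin{equation}\label{readdim}
\dim X=\lceil(\dim L_X)/n\rceil=\lceil(\dim L'_X)/n\rceil.
\end{equation}

For $x'\neq0$, let $W_{x'}$ be the preimage of $L'_{x'}$ in $U\otimes V^*$. It is the orthogonal of $\{M\in\calS:f(M)x'=0\}$, a space to which Theorem \ref{ALB} applies. Hence either $L'_{x'}$ includes some $L_x$ with $x\neq0$, or $c=n-2$, $\dim L'_{x'}=n$ and $W_{x'}$ has type (I) or (II). In the latter case we call $x'$ \textbf{exceptional}. Since $f$ is strong and injective, the same alternative holds with the roles of $L$ and $L'$ exchanged.

An inclusion $L_x\subset L'_{x'}$ is always an equality. Indeed, either $\dim L_x=n$, or $L_x$ includes some $L'_z$, and then $z$ is collinear with $x'$ by \eqref{readdim}. We say that $x$ and $x'$ are \textbf{partners} when $L_x=L'_{x'}$. Thus every non-exceptional $x'\neq0$ has a partner, and by symmetry so does every $x\neq0$ with $\dim L_x<n$.

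\begin{claim}\label{spanclaim}
The non-exceptional vectors span $U$.
\end{claim}

\begin{proof}
We may assume that $c=n-2$. Let $X_T$ and $Y_T$ be the smallest subspaces such that $T\subset X_T\otimes Y_T$. Let $x'$ be exceptional.

Suppose that $W_{x'}$ has type (I) and $\dim X_T=1$, or that it has type (II) and $\dim Y_T=1$. Then $T=X_T\otimes Y_T$, and $j:=\dim X_T$ equals $1$ or $p-1$, respectively. Every non-zero $x\in X_T$ satisfies $\dim L_x<n$, and so has a partner. Hence $L_{X_T}=L'_{X'}$ for some $X'$, which has dimension $j$ by \eqref{readdim}. As $\dim L_{X_T}=jn-c$, it follows that $T'\subset X'\otimes V^*$.

Consequently, $L'_{x'}$ is included in $L'_{X'}$ or meets it trivially. In other words, either $W_{x'}\subset X_T\otimes V^*$, or $W_{x'}\cap(X_T\otimes V^*)=T$. The inclusion is false in both types. The intersection has dimension $n-1$ in type (I) and $2(p-1)$ in type (II), and this exceeds $c$. We have reached a contradiction.

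Therefore, $X=X_T$ in type (I), and $Y=Y_T$ in type (II). By \eqref{readdim}, the exceptional vectors of type (I) lie in a plane, and those of type (II) on a line. Since $p\geq3$, the space $U$ is not the union of two hyperplanes and a line, which proves the claim.
\end{proof}

\begin{claim}
No vector is exceptional.
\end{claim}

\begin{proof}
Take a basis $(x'_1,\dots,x'_p)$ of non-exceptional vectors, with partners $x_1,\dots,x_p$. Let $x'\neq0$. After reordering, $(x',x'_2,\dots,x'_p)$ is a basis, so that $L'_{x'}+\sum_{i\geq2}L_{x_i}=\calS^*$. Hence
$$W_{x'}+\sum_{i\geq2}x_i\otimes V^*=U\otimes V^*.$$
This is impossible if $W_{x'}\subset U\otimes Y$ for a proper subspace $Y$ of $V^*$, as is the case in both types.
\end{proof}

\subsection{Completing the proof}

By symmetry, every non-zero vector on either side has a partner. By \eqref{readdim}, this defines a bijection of the projective space of $U$ that preserves the dimension of spans. The fundamental theorem of projective geometry gives $Q\in\GL_p(\K)$ and an automorphism $\sigma$ of $\K$ such that $Qx^\sigma$ is a partner of $x$ for all $x\neq0$, where $\sigma$ acts entry-wise. Thus
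$$f(M)x=0\iff MQx^\sigma=0\qquad\text{for all $M\in\calS$ and $x\in U$.}$$
The semi-linear map $M\mapsto f(M)^\sigma Q^{-1}$ therefore preserves kernels. By Theorem \ref{kernels}, it equals $M\mapsto PM$ for some $P\in\GL_n(\K)$. Being linear and non-zero, it forces $\sigma=\mathrm{id}$. Hence $f(M)=PMQ$ for all $M\in\calS$.

It remains to check that the bound is optimal. In codimension $n-1$, we adapt an example from \cite{dSPpres}. Take the matrices whose first column is zero below the first entry, and the map that adds $m_{2,2}$ to $m_{1,3}$. It is an injective strong preserver, and it sends a rank $1$ matrix to a rank $2$ matrix.

In codimension $d_p(\K)+1$, transpose the examples of \cite[Section 7.2]{dSPRC}. This gives a space $\calS$ that contains all the matrices whose first two rows are zero, together with a kernel-preserving linear map on $\calS$ that is not of the form $M\mapsto PM$. As $n-2\geq p-1$, every line of $\K^p$ is the kernel of a matrix of $\calS$. If this map had the form $M\mapsto PMQ$, then $Q$ would fix every line and so be scalar, which is a contradiction. Theorem \ref{exacttheo} is proved.

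\end{document}
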